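\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\stratum}{\Omega^{k}\mathcal{M}_{0}(\mu)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{The degree of the $k$-isoresidual cover as a mixed volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-differentials, isoresidual cover, Newton polytope, mixed volume}

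\begin{document}

\begin{abstract}
Chen, Gendron, Prado and Tahar counted the $k$-differentials on the Riemann
sphere that have two singularities of orders prime to $k$ and prescribed general
$k$-residues at all other singularities. Their proof uses intersection theory on
the multi-scale compactification. We give a short proof that needs no
compactification of the stratum. The residue theorem describes a general fiber
by explicit Laurent polynomials, Bernstein's theorem counts their common zeros
by a mixed volume, and the facet expansion of this mixed volume gives the
formula term by term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $k$-differential on the Riemann sphere is an expression $g(z)(dz)^k$, where
$g$ is a nonzero rational function. Near a pole whose order is a multiple of
$k$, it is the $k$-th power of a meromorphic one-form. The $k$-th power of the
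residue of this one-form is called the \emph{$k$-residue} at the pole.

Fix $k\geq2$, $p\geq1$ and a tuple of integers $\mu=(a_1,a_2,-b_1,\dots,-b_p)$
with sum $-2k$, where the $b_i$ are positive multiples of $k$ and $a_1,a_2$ are
prime to $k$. At least one of $a_1,a_2$ exceeds $-k$, and we number them so that
$a_1>-k$. The stratum $\stratum$ consists of the isomorphism classes of
$k$-differentials on the sphere with labeled singularities of orders $\mu$.
Recording the $k$-residues at the last $p$ singularities gives the
\emph{isoresidual map}
\[
 \Res\colon\stratum\longrightarrow\CC^p .
\]
Both spaces have dimension $p$. The purpose of this paper is to give a simpler
proof of the formula of Chen, Gendron, Prado and Tahar
\cite[Theorem~1.2]{CGPT} for the degree of this map. We keep their notation.

\begin{defn}
A tuple $R\in\CC^p$ is \emph{general} if $\sum_{i\in I}r_i\neq0$ for every
nonempty $I\subseteq\{1,\dots,p\}$ and every choice of roots $r_i^k=R_i$. For
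$I\subseteq\{1,\dots,p\}$ we put $c_{1,I}=a_1+k-\sum_{i\in I}b_i$. We also put
\[
 f_k(a,1)=\frac1{a+k},\qquad
 f_k(a,m)=\prod_{j=0}^{m-3}(a-jk)\quad\text{for }m\geq2 .
\]
\end{defn}

The general tuples form the complement of a hypersurface, the \emph{resonance
locus}.

\begin{thm}\label{thm:main}
The isoresidual map is a ramified cover of degree
\begin{equation}\label{eq:main}
 d_k(\mu)=\sum_{\substack{I\subsetneq\{1,\dots,p\}\\ c_{1,I}>0}}
 c_{1,I}\cdot f_k(a_1,|I|+1)\cdot f_k(a_2,|I^c|+1).
\end{equation}
More precisely, it is open, all its fibers are finite, it is unramified over
$(\CC^*)^p$, and over the set of general tuples it is a covering with exactly
$d_k(\mu)$ sheets.
\end{thm}

In two cases the proof shows directly that the degree is a product. Both
products appear in \cite[Corollary~1.3 and Section~6.2]{CGPT} for poles of order
$-k$.

\begin{cor}\label{cor:products}
If $a_2<-k$, then $d_k(\mu)=f_k(a_1,p+1)$. If $a_2>-k$ and $b_1=\dots=b_p=k$,
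then
\[
 d_k(\mu)=\binom{p-1}{\lceil a_1/k\rceil}\prod_{j=0}^{p-2}|a_1-jk| .
\]
\end{cor}

In \cite{CGPT} the range of the sum \eqref{eq:main} is written
$I\subset\{1,\dots,p\}$. The full set has $c_{1,I}=-(a_2+k)$, so it is excluded
automatically when $a_2>-k$. When $a_2<-k$ the inclusion has to be read as
strict, because the full set would contribute $-f_k(a_1,p+1)$ and cancel the
rest of the sum.

The proof in \cite{CGPT} identifies the degree with the top self-intersection of
the tautological class on the multi-scale compactification of \cite{CMZ}. This
number is expanded over two-level graphs. It is then evaluated by induction on
$p$, using Segre classes, intersection numbers computed in \cite{CP}, and two
polynomial identities for $f_k$. We know of no other proof for arbitrary pole
orders. The proof below uses the residue theorem, Bernstein's theorem on the
number of roots of a system of Laurent polynomials, and two textbook properties
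of mixed volumes. It works in a single stratum and needs no summation identity:
each nonempty subset $I$ in \eqref{eq:main} comes from one facet normal. We do
not treat the fibers over the resonance locus, which are the subject of
\cite[Theorems~1.5 and~1.6]{CGPT}.

Finally, let us record what we take from the case of abelian differentials with
one zero. There the degree was computed by flat geometry in \cite{GT}, by
intersection theory in \cite{CP}, and by B\'ezout's theorem in Sugiyama's work
on fixed points of polynomials \cite{Sug1,Sug2}. Das \cite{Das} has recently
developed this last approach in positive characteristic. Sugiyama's method is
the closest to ours. Our equations are a version with fractional exponents of
those written in matrix form in \cite[Proposition~3.5]{Sug2}, and
Lemma~\ref{lem:interpolation} plays the role of his confluent Vandermonde
determinants. For $k\geq2$ the poles can escape towards two different
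singularities, and we replace B\'ezout's theorem by Bernstein's to account for
this. The new points are that the system is nondegenerate in Bernstein's sense
and that its mixed volume is easy to compute.

\smallskip
\paragraph{\bf Organization of the paper:}
\begin{itemize}
\item In Section~\ref{sec:equations}, we identify a general fiber with the zero
set of $p-1$ Laurent polynomials in $p-1$ variables.
\item In Section~\ref{sec:count}, we count these zeros and prove
Theorem~\ref{thm:main}.
\item In Section~\ref{sec:examples}, we prove Corollary~\ref{cor:products} and
work out two examples.
\end{itemize}

\section{Equations for isoresidual fibers}\label{sec:equations}

In this section, we turn the conditions on the $k$-residues into polynomial
equations. Throughout the paper we write
\[
 \alpha=\frac{a_1+k}{k},\qquad \beta=\frac{a_2+k}{k},\qquad
 n_i=\frac{b_i}{k},\qquad m_i=n_i-1,
\]
and $n_J=\sum_{i\in J}n_i$, $m_J=\sum_{i\in J}m_i$. Thus $\alpha\notin\ZZ$ and
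$\alpha+\beta=n_1+\dots+n_p$.

\subsection{Coordinates on the stratum}

Place the singularities of orders $a_1$, $a_2$, $-b_p$ at $0$, $\infty$, $1$,
and let $x_i$ be the position of the $i$-th pole. We write $x_i=y_i^k$, with $y$
in the torus
\[
 \TT=\{y\in(\CC^*)^p : y_p=1\}.
\]
Let $U\subseteq\TT$ be the open set where the $x_i$ are distinct. Fractional
powers of $z$ at or near $x_i$ always refer to the branch of $z^{1/k}$ with
value $y_i$ at $x_i$. For $y\in U$ put
\[
 \omega=\omega_y=\frac{z^{\alpha-1}\,dz}{\prod_{l}(z-x_l)^{n_l}},
\]
and let $\rho_i(y)$ be the residue of $\omega_y$ at $x_i$. The map
$(C,y)\mapsto C\omega_y^k$ is an unramified covering
$\CC^*\times U\to\stratum$, and
\begin{equation}\label{eq:res}
 \Res(C\omega_y^k)=\bigl(C\rho_1(y)^k,\dots,C\rho_p(y)^k\bigr).
\end{equation}

\begin{lem}\label{lem:roots}
Let $r\in(\CC^*)^p$. The fiber of $\Res$ over $(r_1^k,\dots,r_p^k)$ is in
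bijection with the set of $y\in U$ such that $r\in\CC^*\rho(y)$.
\end{lem}

\begin{proof}
Let $i<p$. Multiplying $y_i$ by a $k$-th root of unity $\varepsilon$ multiplies
$\rho_i$ by $\varepsilon^{a_1}$, and changes neither $\omega^k$ nor the other
$\rho_l$. Since $a_1$ is prime to $k$, each point of the fiber has exactly one
lift $(C,y)$ with $\rho_i/\rho_p=r_i/r_p$ for all $i$. Conversely, if
$r=c\rho(y)$, then $C\omega_y^k$ lies in the fiber exactly when $C=c^k$.
\end{proof}

\subsection{Moments}

For $j\in\ZZ$ and nonempty $J\subseteq\{1,\dots,p\}$, let
\[
 \phi^J_j(z)=\int z^{j-\alpha-1}\prod_{l\in J}(z-x_l)^{m_l}\,dz .
\]
The primitive is taken term by term, replacing each $z^{s-1}$ by $z^s/s$. This
is possible because $\alpha\notin\ZZ$. So $\phi^J_j$ is $z^{j-\alpha}$ times a
polynomial of degree $m_J$ in $z$. Given $r\in\CC^p$, we define the
\emph{moments}
\[
 F^J_j=\sum_{i\in J}r_i\,\phi^J_j(x_i).
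\]
They are Laurent polynomials in $y$. We drop the superscript when
$J=\{1,\dots,p\}$.

\begin{lem}\label{lem:interpolation}
Let $y\in\TT$, and suppose that the $x_i$ with $i\in J$ take exactly $q$
distinct values. If $q$ consecutive moments $F^J_j,\dots,F^J_{j+q-1}$ vanish at
$y$, then for each of these values $\xi$ we have
\begin{equation}\label{eq:resonance}
 \sum_{i\in J,\ x_i=\xi}r_i\,y_i^{-a_1}=0 .
\end{equation}
This cannot happen if $(r_1^k,\dots,r_p^k)$ is general.
\end{lem}

\begin{proof}
The functions $\phi^J_j,\dots,\phi^J_{j+q-1}$ have linearly independent
derivatives. They therefore span a $q$-dimensional space of functions
$\phi=z^{j-\alpha}Q(z)$, where $Q$ is a polynomial of degree less than $m_J+q$.
Each $\phi'$ is divisible by $\prod_{l\in J}(z-x_l)^{m_l}$. Hence, if $Q$
vanishes at all $q$ values, it has at least $m_J+q$ zeros counted with
multiplicity, and $Q=0$. So evaluation of $Q$ at the $q$ values is an
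isomorphism onto $\CC^q$.

Choose $Q$ equal to $1$ at $\xi$ and to $0$ at the other values. By hypothesis
$\sum_{i\in J}r_i\phi(x_i)=0$. This is \eqref{eq:resonance}, because
$x_i^{j-\alpha}=\xi^{j-1}y_i^{-a_1}$ when $x_i=\xi$. The $y_i$ in
\eqref{eq:resonance} differ by $k$-th roots of unity, so after division by one
of the $y_i^{-a_1}$ it becomes a vanishing sum of $k$-th roots of the $r_i^k$.
\end{proof}

\subsection{The residue theorem}

Let $A=A(y)$ be the matrix with entries $\phi_j(x_i)$, with rows
$1\leq j\leq p-1$ and columns $1\leq i\leq p$. The entries of $Ar$ are
$F_1,\dots,F_{p-1}$.

\begin{lem}\label{lem:kernel}
Let $y\in U$. The kernel of $A$ is a line, spanned by $\rho(y)$. Moreover
$A\dot\rho\neq0$, where the dot is the derivative along any nonzero tangent
vector to $U$ at $y$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:interpolation} with $q=p$, the square matrix
$(\phi_j(x_i))_{1\leq i,j\leq p}$ is invertible. So $A$ has rank $p-1$.

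For $j\geq1$ the form $\phi_j\omega$ is rational and regular at $0$. At infinity
it is asymptotic to a nonzero multiple of $z^{j-p-1}dz$, so it is regular there
for $j<p$ and has a simple pole for $j=p$. Its residue at $x_i$ is
$\phi_j(x_i)\rho_i$, because $\phi_j-\phi_j(x_i)$ vanishes to order $n_i$ at
$x_i$. The residue theorem for $1\leq j<p$ gives $A\rho=0$, and for $j=p$ it
gives $\rho\neq0$.

Next, the form $\dot\omega=\omega\sum_l n_l\dot x_l/(z-x_l)$ has residue
$\dot\rho_i$ at $x_i$. For $1\leq j<p$ the rational form $\phi_j\dot\omega$ has
poles only at the $x_i$, and
\[
 \phi_j-\phi_j(x_i)=\frac{z-x_i}{n_i}\,\phi_j'\cdot\bigl(1+O(z-x_i)\bigr),
 \qquad
 \phi_j'\,\omega=\frac{z^{j-2}\,dz}{\prod_l(z-x_l)} .
\]
Since $\dot x_p=0$, the residue theorem for $\phi_j\dot\omega$ reads
\[
 (A\dot\rho)_j+\sum_{i=1}^{p-1}x_i^{j-2}\,
 \frac{\dot x_i}{\prod_{l\neq i}(x_i-x_l)}=0 .
\]
The Vandermonde matrix $(x_i^{j-2})_{1\leq i,j\leq p-1}$ is invertible and
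$\dot x\neq0$. Hence $A\dot\rho\neq0$.
\end{proof}

\begin{prop}\label{prop:fiber}
The map $\Res$ is open, has finite fibers, and is a local biholomorphism over
$(\CC^*)^p$. If $R=(r_1^k,\dots,r_p^k)$ is general, the fiber over $R$ is in
bijection with the set of solutions of
\begin{equation}\label{eq:system}
 F_1(y)=\dots=F_{p-1}(y)=0,\qquad y\in\TT,
\end{equation}
and all these solutions are simple.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:kernel} we have $\rho\neq0$ and $\dot\rho\notin\CC\rho$. So
$(c,y)\mapsto c\rho(y)$ is a local biholomorphism $\CC^*\times U\to\CC^p$.
Writing $C=c^k$ in \eqref{eq:res}, we see that $\Res$ is locally this map
followed by the $k$-th power in each coordinate. Thus $\Res$ is open, is a local
biholomorphism over $(\CC^*)^p$, and has discrete fibers. The fibers are finite
because $\Res$ is algebraic.

Let $R$ be general. By Lemma~\ref{lem:interpolation}, every solution of
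\eqref{eq:system} lies in $U$. On $U$ the system $Ar=0$ is equivalent to
$r\in\CC^*\rho(y)$, so Lemma~\ref{lem:roots} gives the bijection. At a solution,
with $r=c\rho(y)$, differentiating the identity $A\rho=0$ gives
$\dot Ar=-cA\dot\rho\neq0$. So the Jacobian of \eqref{eq:system} is invertible.
\end{proof}

\section{Counting via Newton polytopes}\label{sec:count}

In this section, we fix $r$ such that $(r_1^k,\dots,r_p^k)$ is general and count
the solutions of \eqref{eq:system}. We assume $p\geq2$ until the final proof.

\subsection{Preliminaries}

Let $P\subset\RR^d$ be a polytope with rational vertices and let $u\in\ZZ^d$. We
write $h_P(u)$ for the maximum of $\langle u,\cdot\rangle$ on $P$, and $P^u$ for
the face where it is attained. A monomial with exponent $e$ has \emph{weight}
$\langle u,e\rangle$. The \emph{initial form} $\ini_uG$ of a Laurent polynomial
$G$ is the sum of its terms of highest weight. The \emph{mixed volume}
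$\MV(P_1,\dots,P_d)$ is the coefficient of $t_1\cdots t_d$ in the polynomial
$\Vol(t_1P_1+\dots+t_dP_d)$, where $t_j\geq0$. We use three classical facts. The
first is Bernstein's theorem \cite[Theorem~B]{Ber}. For the other two see
\cite[Chapter~7, \S4]{CLO} and \cite[Section~5.1]{Sch}.

\begin{itemize}
\item[(B)] Let $G_1,\dots,G_d$ be Laurent polynomials in $d$ variables. Suppose
that for every $u\neq0$ the forms $\ini_uG_j$ have no common zero in
$(\CC^*)^d$. Then the number of common zeros of the $G_j$ in $(\CC^*)^d$,
counted with multiplicity, is the mixed volume of their Newton polytopes.
\item[(M1)] We have
\[
 \MV(P,Q_2,\dots,Q_d)=\sum_u h_P(u)\,\MV_u(Q_2^u,\dots,Q_d^u).
\]
The sum is over the primitive vectors $u\in\ZZ^d$, and $\MV_u$ is the mixed
volume in $u^\perp$, normalized so that $u^\perp\cap\ZZ^d$ has covolume $1$. For
$d=1$ we set $\MV_u=1$.
\item[(M2)] A mixed volume vanishes if more than $s$ of its arguments lie in
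translates of one $s$-dimensional subspace.
\end{itemize}

We take $d=p-1$ and record exponents with respect to $x_1,\dots,x_{p-1}$, so
that they lie in $\frac1k\ZZ^{p-1}$. Let $P_j$ be the Newton polytope of $F_j$
in this sense. Its Newton polytope with respect to $y$ is $kP_j$. Let
$e_1,\dots,e_{p-1}$ be the standard basis and put $e_p=0$. We write $\Delta_J$
for the simplex with vertices $e_i$, $i\in J$, and
$\Delta=\Delta_{\{1,\dots,p\}}$.

\begin{lem}\label{lem:monomials}
The monomials of $\phi^J_j(x_i)$, for $i\in J$, are exactly those of
\begin{equation}\label{eq:monomials}
 x_i^{\,j-\alpha+m_i}\prod_{l\in J\setminus\{i\}}(x_i-x_l)^{m_l},
\end{equation}
and none of them cancels in $F^J_j$. The Newton polytope of $F^J_j$ lies in a
translate of the affine span of $\Delta_J$. If $j+m_J<\alpha$, it is a translate
of $-(\alpha-j)\Delta_J$.
\end{lem}

\begin{proof}
We may treat $x_p$ as a variable. Indeed, $F^J_j$ is then homogeneous in the
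$x_l$ with $l\in J$, so setting $x_p=1$ merges no monomials. Homogeneity also
gives the claim on the affine span.

For $s\notin\ZZ$, the termwise primitive of $z^{s-1}(z-x_i)^{m_i}$ takes at
$z=x_i$ the nonzero value
\[
 \frac{(-1)^{m_i}\,m_i!}{s(s+1)\cdots(s+m_i)}\;x_i^{s+m_i}.
\]
Expanding the other factors $(z-x_l)^{m_l}$ gives the first claim. The variable
$x_i$ is the only one with a nonintegral exponent in \eqref{eq:monomials}, so
different indices $i$ share no monomial.

Finally, divide \eqref{eq:monomials} by $\prod_{l\in J}x_l^{m_l}$. The quotient
$x_i^{j-\alpha}\prod_{l\in J\setminus\{i\}}(x_i/x_l-1)^{m_l}$ has degree
$j-\alpha$ and contains the monomial $x_i^{j-\alpha}$. If $j+m_J<\alpha$, none
of its exponents is positive. This gives the last claim.
\end{proof}

\subsection{The initial forms}

Let $u\in\ZZ^{p-1}$ be nonzero and put $u_p=0$. Let $u_-<u_+$ be the smallest
and the largest of $u_1,\dots,u_p$, and put
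\[
 I=\{i:u_i=u_-\},\qquad K=\{i:u_i=u_+\},\qquad
 \delta_j(u)=(\alpha-j)(u_+-u_-)-\sum_{l=1}^p m_l(u_+-u_l).
\]
Then $h_\Delta(u)=u_+$ and $\Delta^u=\Delta_K$. The number $\delta_j(u)$ is
strictly decreasing in $j$, and
\begin{equation}\label{eq:tie}
 \delta_{|I|}(u)=(\alpha-n_I)(u_+-u_-)\neq0\qquad\text{if }K=I^c .
\end{equation}

\begin{lem}\label{lem:initial}
We have $h_{P_j}(u)=(\beta-p+j)\,h_\Delta(u)+\max(\delta_j(u),0)$, and
\[
 \ini_uF_j=
 \begin{cases}
  F^I_j\cdot\prod_{l\notin I}(-x_l)^{m_l}&\text{if }\delta_j(u)>0,\\[2pt]
  F^K_{j+m_{K^c}}&\text{if }\delta_j(u)<0.
 \end{cases}
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:monomials}, the highest weight in $\phi_j(x_i)$ is $g(u_i)$,
where
\[
 g(t)=(j-\alpha)t+\sum_l m_l\max(t,u_l).
\]
The function $g$ is convex, and none of its slopes is zero because
$\alpha\notin\ZZ$. So its maximum on $[u_-,u_+]$ is attained only at endpoints.
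We have $g(u_+)=(\beta-p+j)u_+$ and $g(u_-)-g(u_+)=\delta_j(u)$. This gives
$h_{P_j}(u)$. It also shows that the indices $i$ contributing to $\ini_uF_j$ are
those of $I$ if $\delta_j(u)>0$, and those of $K$ if $\delta_j(u)<0$.

To obtain $\ini_u\phi_j(x_i)$, give $z$ the weight $u_i$ and keep the part of
highest weight of each factor $z-x_l$ of the integrand. For $i\in I$ this
replaces $z-x_l$ by $-x_l$ for all $l\notin I$. For $i\in K$ it replaces $z-x_l$
by $z$ for all $l\notin K$.
\end{proof}

\begin{prop}\label{prop:nondegenerate}
For $u\neq0$, the forms $\ini_uF_1,\dots,\ini_uF_{p-1}$ have no common zero in
$\TT$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:interpolation}, any $|J|$ consecutive moments of a set $J$
have no common zero in $\TT$. If $\delta_{|I|}(u)>0$, Lemma~\ref{lem:initial}
lets us apply this to the first $|I|$ initial forms, with $J=I$. If
$\delta_{p-|K|}(u)<0$, we apply it to the last $|K|$ initial forms, with $J=K$.

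Otherwise $\delta_{|I|}(u)\leq0\leq\delta_{p-|K|}(u)$. Since $|I|\leq p-|K|$ and
$\delta_j(u)$ is strictly decreasing in $j$, this forces $K=I^c$ and
$\delta_{|I|}(u)=0$, which contradicts \eqref{eq:tie}.
\end{proof}

\subsection{The mixed volume}

For $0\leq j\leq p-1$ put $V_j=\MV(P_1,\dots,P_j,\Delta,\dots,\Delta)$. In
particular $V_0=1$.

\begin{prop}\label{prop:volume}
For $1\leq j\leq p-1$ we have
\begin{equation}\label{eq:step}
 V_j=(\beta-p+j)\,V_{j-1}
 +\sum_{\substack{|I|=j\\ n_I<\alpha}}(\alpha-n_I)\prod_{l=1}^{j-1}(\alpha-l).
\end{equation}
\end{prop}

\begin{proof}
Expand $V_j$ and $V_{j-1}$ by (M1) along their $j$-th arguments. By
Lemma~\ref{lem:initial},
\[
 V_j-(\beta-p+j)V_{j-1}
 =\sum_{\substack{u\text{ primitive}\\ \delta_j(u)>0}}\delta_j(u)\,
 \MV_u\bigl(P_1^u,\dots,P_{j-1}^u,
 \underbrace{\Delta_K,\dots,\Delta_K}_{p-1-j}\bigr).
\]
For $u$ in this sum and $l<j$ we have $\delta_l(u)>0$. So $P_l^u$ is a translate
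of the Newton polytope of $F^I_l$, and lies in a translate of the affine span of
$\Delta_I$. By (M2) the term vanishes unless $j-1\leq|I|-1$ and
$p-1-j\leq|K|-1$, that is, unless $|I|=j$ and $K=I^c$.

Each subset $I$ of size $j$ comes from exactly one primitive $u$ with $K=I^c$.
This vector has $u_+-u_-=1$, so $\delta_j(u)=\alpha-n_I$ by \eqref{eq:tie}.
Suppose that this number is positive. For $l<j$ we have $l+m_I<n_I<\alpha$, so
$P_l^u$ is a translate of $-(\alpha-l)\Delta_I$ by Lemma~\ref{lem:monomials}.
The edges of $\Delta_I$ at one vertex and the edges of $\Delta_K$ at one vertex
together form a basis of $u^\perp\cap\ZZ^{p-1}$. Hence, for $s,t\geq0$, the
polytope $-s\Delta_I+t\Delta_K$ is a product of two simplices, of volume
\[
 \frac{s^{j-1}}{(j-1)!}\cdot\frac{t^{p-1-j}}{(p-1-j)!}.
\]
The mixed volume in the term of $u$ is therefore $\prod_{l=1}^{j-1}(\alpha-l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
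A local biholomorphism whose fibers all have the same finite cardinality is a
covering. By Proposition~\ref{prop:fiber}, it thus suffices to show that
\eqref{eq:system} has $d_k(\mu)$ solutions. If $p=1$, then $\TT$ is a point,
there is no equation, and $d_k(\mu)=1$.

Let $p\geq2$. The solutions are simple, so by
Proposition~\ref{prop:nondegenerate} and (B) their number is
$\MV(kP_1,\dots,kP_{p-1})=k^{p-1}V_{p-1}$. Applying \eqref{eq:step} for
$j=1,\dots,p-1$ gives
\[
 V_{p-1}=\prod_{l=1}^{p-1}(\beta-l)
 +\sum_{\substack{0<|I|<p\\ n_I<\alpha}}(\alpha-n_I)
 \prod_{l=1}^{|I|-1}(\alpha-l)\prod_{l=1}^{|I^c|-1}(\beta-l).
\]
Every term has $p-1$ factors, and we multiply each factor by $k$. We have
$k(\alpha-n_I)=c_{1,I}$ and, for $m\geq1$,
\[
 \prod_{l=1}^{m-1}k(\alpha-l)=f_k(a_1,m+1),\qquad
 \prod_{l=1}^{m-1}k(\beta-l)=f_k(a_2,m+1).
\]
So the sum becomes the part of \eqref{eq:main} with $I\neq\emptyset$. The first
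product becomes $f_k(a_2,p+1)$. This is the term $I=\emptyset$ of
\eqref{eq:main}, since $c_{1,\emptyset}=a_1+k>0$ and
$c_{1,\emptyset}f_k(a_1,1)=1$.
\end{proof}

\section{Special cases and examples}\label{sec:examples}

In both cases of Corollary~\ref{cor:products}, all the polytopes $P_j$ are
simplices.

\begin{proof}[Proof of Corollary~\ref{cor:products}]
We may assume $p\geq2$. If $a_2<-k$, then $\alpha>n_1+\dots+n_p$. By
Lemma~\ref{lem:monomials}, each $P_j$ is a translate of $-(\alpha-j)\Delta$.
Hence $d_k(\mu)=\prod_{j=1}^{p-1}k(\alpha-j)=f_k(a_1,p+1)$.

If $a_2>-k$ and all $b_i=k$, then $0<\alpha<p$ and $P_j=(j-\alpha)\Delta$. The
factor $j-\alpha$ is negative for exactly $\ell=\lceil a_1/k\rceil$ indices $j$.
It remains to see that $\ell$ copies of $-\Delta$ and $p-1-\ell$ copies of
$\Delta$ have mixed volume $\binom{p-1}{\ell}$. This is clear for $\ell=0$.
Otherwise expand by (M1) along one copy of $-\Delta$. As in the proof of
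Proposition~\ref{prop:volume}, only the vectors $u$ with $|I|=\ell$ and $K=I^c$
contribute. Each contributes $h_{-\Delta}(u)=-u_-$, which is $1$ if $p\notin I$
and $0$ if $p\in I$.
\end{proof}

\begin{ex}
Let $k=2$ and $\mu=(1,1,-4,-2)$. Then $\alpha=3/2$ and
$\phi_1=2z^{1/2}+2x_1z^{-1/2}$. The system \eqref{eq:system} is the quadratic
equation
\[
 4r_1y_1+2r_2(1+y_1^2)=0 .
\]
For $r_2\neq0$ it has two distinct roots, both different from $\pm1$, unless
$r_1=\pm r_2$. In \eqref{eq:main}, the subsets $\emptyset$ and $\{2\}$ each
contribute $1$.
\end{ex}

\begin{ex}
Let $k=2$ and $\mu=(3,5,-4,-4,-4)$, so that $\alpha=5/2$ and $\beta=7/2$. Here
$P_1$ is a hexagon and $P_2=\frac52\Delta$. Equation \eqref{eq:step} gives
$V_1=\frac32+3\cdot\frac12=3$ and $V_2=\frac52V_1=\frac{15}2$. The degree is
$4V_2=30$. In \eqref{eq:main}, the empty set contributes $15$ and each singleton
contributes $5$.
\end{ex}

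\end{document}
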